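# Hill's formula with Lagrangian boundary conditions from the Riemann–Lebesgue lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Ou and Wang expressed the conditional Fredholm determinant of a linear Hamiltonian system with Lagrangian boundary conditions as a quotient of two finite determinants. We give a short, self-contained proof of their theorem. The operator in question is a Volterra operator plus an operator of rank at most $n$. The Riemann–Lebesgue lemma shows that the truncated determinants of the Volterra part tend to $1$, and the rest is linear algebra. The proof uses no regularized determinants and no theory of trace class operators.

## 1. The theorem

Let $J=\begin{pmatrix}0&-I_n\\ I_n&0\end{pmatrix}$, and let $V_0,V_1\subset\mathbb R^{2n}$ be Lagrangian subspaces. Choose frames $Z_0,Z_1$, that is, real $2n\times n$ matrices with images $V_0,V_1$. On $H=L^2([0,T];\mathbb C^{2n})$ consider
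$$
A=-J\frac{d}{dt},\qquad \operatorname{dom}A=\{z\in W^{1,2}: z(0)\in V_0,\ z(T)\in V_1\},
$$
where the subspaces are complexified. For continuous $2n\times2n$ matrix functions $B,D$, define $\gamma_\lambda$ by
$$
\dot\gamma_\lambda=J(B+\lambda D)\gamma_\lambda,\qquad \gamma_\lambda(0)=I_{2n}.
$$

We recall the definition of the conditional determinant from [1, §2]. Choose an orthonormal basis $v_1,\dots,v_n$ of $V_0$ and angles $\theta_j\in(-\pi/2,\pi/2]$ such that the vectors $e^{\theta_jJ}v_j$ span $V_1$. Put $f_j(t)=e^{\theta_jtJ/T}v_j$. For each $t$, the $2n$ vectors $f_j(t),Jf_j(t)$ form an orthonormal basis of $\mathbb R^{2n}$. The functions
$$
e_{jk}(t)=\frac1{\sqrt T}\Big(\cos\frac{k\pi t}{T}\,f_j(t)+\sin\frac{k\pi t}{T}\,Jf_j(t)\Big),\qquad 1\le j\le n,\quad k\in\mathbb Z, \tag{1}
$$
form an orthonormal basis of $H$ and are eigenfunctions of $A$, with eigenvalues $(\theta_j+k\pi)/T$. These standard facts are verified in the appendix.

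Let $P_N$ be the orthogonal projection onto $\operatorname{span}\{e_{jk}:|k|\le N\}$. If $F$ is Hilbert–Schmidt and $\operatorname{tr}(P_NFP_N)$ converges, its *conditional Fredholm determinant* is
$$
\det(I-F)=\lim_{N\to\infty}\det(I-P_NFP_N).
$$

**Theorem.** *Let $B,D$ be continuous complex matrix functions with $\operatorname{tr}(D(t)J)=0$ for all $t$. Suppose that $\ker(A-B)=0$. Then $F=D(A-B)^{-1}$ is Hilbert–Schmidt, $\operatorname{tr}(P_NFP_N)$ converges, and*
$$
\lim_{N\to\infty}\det(I-P_NFP_N)=\frac{\det(\gamma_1(T)Z_0,\,Z_1)}{\det(\gamma_0(T)Z_0,\,Z_1)}. \tag{2}
$$
*In particular, the right side does not depend on the frames.*

Every symmetric $D$ satisfies $\operatorname{tr}(DJ)=0$, because $J$ is skew-symmetric. The case of real symmetric $B,D$ is exactly the main theorem of Hu, Ou and Wang [1, Theorem 1.1]. Replacing $D$ by $\lambda D$ gives their formula for $\det(I-\lambda F)$ for every $\lambda\in\mathbb C$.

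## 2. Previous work and what is new

Hu and Wang introduced the conditional determinant and proved Hill's formula for $S$-periodic Hamiltonian systems [3]. Formula (2) is due to Hu, Ou and Wang [1]. Hu, Ou, Wang and Zhu extended it to arbitrary self-adjoint boundary conditions [2]. For Sturm–Liouville systems, where the resolvent is of trace class and no conditional determinant is needed, see [4, 5].

The simplest earlier proof of (2) that I know is the one in [1]. (I cite [2] for its result and have not examined its proof.) It has three stages.

1. The conditional trace of $D(A-\nu)^{-1}$ is evaluated for scalar $\nu$. This involves splitting $D$ into parts that commute and anticommute with $J$, and summing three trigonometric series by means of the cotangent expansion, integration by parts and Fejér's theorem.
2. The result is matched with the diagonal integral of the Green kernel. It is then transferred to general $B$ by two theorems on the kernels of trace class operators.
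3. The logarithmic derivatives of the two sides of (2) are compared. This uses the analyticity and multiplicativity of conditional determinants, which rest on the theory of the regularized determinant $\det_2$, and a formula for $\partial_\lambda\gamma_\lambda$.

We borrow two classical ideas. The first is to split a Green operator into a Volterra operator and an operator of finite rank. This is the method of Gohberg, Goldberg and Kaashoek [6, Ch. IX] and of Gesztesy and Makarov [7], and Zumbrun [8] used it for periodic problems in connection with Hill's method. For Hilbert–Schmidt operators it computes $\det_2$. That alone does not give (2), because $\det_2$ omits the conditional trace, which is the subject of stages 1 and 2. The second idea is the treatment of the Dirichlet kernel in the textbook proof of Dini's test.

**The new observation is that the Volterra part has conditional trace zero, and that this follows directly from the Riemann–Lebesgue lemma for every $B$.** One only has to check that two functions on a triangle are integrable. This replaces stages 1 and 2. A matrix identity applied to the truncations then replaces stage 3, and it proves the existence of the limit together with its value.

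We use no result from [1]–[8]. Apart from calculus and the Riemann–Lebesgue lemma, we need only the elementary properties of the Hilbert–Schmidt inner product $\langle X,Y\rangle_2$. It is the $L^2$ inner product of the kernels, and also the $\ell^2$ inner product of the matrices in any orthonormal basis. Its norm satisfies $\|X\|\le\|X\|_2$ and $\|XY\|_2\le\|X\|\,\|Y\|_2$. Every trace and determinant in the proof is that of a finite matrix.

## 3. The proof

**Lemma.** *Let $w$ be a continuous $2n\times 2n$ matrix function on $\Delta=\{(t,s):0\le s\le t\le T\}$ such that*
$$
\operatorname{tr}w(t,t)=0,\qquad \|w(t,s)-w(t,t)\|\le C(t-s).
$$
*Put $(Wu)(t)=\int_0^tw(t,s)u(s)\,ds$ and $W_N=P_NWP_N$. Then $I-W$ is invertible, so is $I-W_N$ for large $N$, and*
$$
\operatorname{tr}W_N\to0,\qquad \det(I-W_N)\to1,\qquad \|(I-W_N)^{-1}-(I-W)^{-1}\|\to0 .
$$

*Proof.* After rescaling time we may assume $T=\pi$.

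*Step 1: the trace.* Insert (1) into
$$
\operatorname{tr}W_N=\sum_{j}\sum_{|k|\le N}\iint_\Delta e_{jk}(t)^{\mathsf T}w(t,s)\,e_{jk}(s)\,ds\,dt .
$$
The mixed sine–cosine terms are odd in $k$ and cancel. The remaining terms are $\pi^{-1}(a\cos kt\cos ks+b\sin kt\sin ks)$, where
$$
a=\sum_j f_j(t)^{\mathsf T}w(t,s)f_j(s),\qquad b=\sum_j (Jf_j(t))^{\mathsf T}w(t,s)Jf_j(s).
$$
Since $\sum_{|k|\le N}\cos kx=\sin((N+\frac12)x)/\sin\frac x2$, we obtain
$$
2\pi\operatorname{tr}W_N=\iint_\Delta\frac{a+b}{\sin\frac{t-s}2}\,\sin\big((N+\tfrac12)(t-s)\big)+\iint_\Delta\frac{a-b}{\sin\frac{t+s}2}\,\sin\big((N+\tfrac12)(t+s)\big).
$$
Both fractions are integrable on $\Delta$:

- On the diagonal, $a+b=\operatorname{tr}w(t,t)=0$, because the $f_j(t),Jf_j(t)$ form an orthonormal basis. Hence $a+b=O(t-s)$, and the first fraction is bounded.
- The second fraction is $O\big(\frac1{t+s}+\frac1{2\pi-t-s}\big)$. These singularities lie at two corners of $\Delta$ and are integrable in two dimensions.

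By the Riemann–Lebesgue lemma, $\operatorname{tr}W_N\to0$.

*Step 2: higher powers.* The matrix of $W$ in the basis (1) is square summable, so $\|W_N-W\|_2\to0$. Hence, for each $m\ge2$,
$$
\operatorname{tr}(W_N^m)=\langle W_N^{m-1},W_N^*\rangle_2\longrightarrow\langle W^{m-1},W^*\rangle_2=0. \tag{3}
$$
The last inner product vanishes because the kernel of $W^{m-1}$ is supported in $s\le t$ and that of $W^*$ in $s\ge t$.

*Step 3: summation.* The kernel of $W^m$ is bounded by $\|w\|_\infty^mT^{m-1}/(m-1)!$, so $\|W^p\|<\frac12$ for some $p$. Then $\|W_N^p\|<\frac12$ for all large $N$. As $\|W_N\|\le\|W\|$, there are constants $K$ and $q<1$ such that, for all large $N$,
$$
\|W^m\|,\ \|W_N^m\|\le Kq^m\qquad(m\ge0).
$$
The first equality in (3) now gives $|\operatorname{tr}(W_N^m)|\le Kq^{m-2}\|W\|_2^2$ for $m\ge2$. Therefore the expansions
$$
(I-W_N)^{-1}=\sum_{m\ge0}W_N^m,\qquad \det(I-W_N)=\exp\Big(-\sum_{m\ge1}\frac{\operatorname{tr}(W_N^m)}m\Big)
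$$
are valid, and we may let $N\to\infty$ term by term. The limits are $\sum_m W^m=(I-W)^{-1}$ and $1$. ∎

**Proof of the Theorem.** Put
$$
(Su)(t)=\int_0^t\gamma_0(t)\gamma_0(s)^{-1}Ju(s)\,ds,\qquad W=DS .
$$
The kernel $w(t,s)=D(t)\gamma_0(t)\gamma_0(s)^{-1}J$ satisfies the hypotheses of the Lemma, since $\gamma_0^{-1}$ is $C^1$ and $w(t,t)=D(t)J$.

Let $Y_\lambda(t)=\gamma_\lambda(t)Z_0$, which we also regard as a map $\mathbb C^n\to H$. Since $V_1$ is Lagrangian, it is the kernel of $L=Z_1^{\mathsf T}J$. Define the $n\times n$ matrices $M_\lambda=LY_\lambda(T)$.

By variation of constants, the solution of $-J\dot z-Bz=u$ with $z(0)=Z_0c$ is
$$
z=Su+Y_0c. \tag{4}
$$
It satisfies $z(T)\in V_1$ exactly when $L(Su)(T)+M_0c=0$. Taking $u=0$ and using $\ker(A-B)=0$, we see that $M_0$ is invertible. Solving for $c$ then shows that $A-B$ is invertible and that
$$
F=W-U\ell,\qquad\text{where}\quad U=DY_0,\quad \ell u=M_0^{-1}L(Su)(T).
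$$
The maps $U:\mathbb C^n\to H$ and $\ell:H\to\mathbb C^n$ are bounded. So $F$ is Hilbert–Schmidt, and by the Lemma
$$
\operatorname{tr}(P_NFP_N)=\operatorname{tr}W_N-\operatorname{tr}(\ell P_NU)\longrightarrow-\operatorname{tr}(\ell U).
$$
For large $N$, factor out $I-W_N$ on the range of $P_N$ and use $\det(I+XY)=\det(I+YX)$. The Lemma gives
$$
\begin{aligned}
\det(I-P_NFP_N)&=\det(I-W_N)\,\det\big(I_n+\ell(I-W_N)^{-1}P_NU\big)\\
&\longrightarrow\det\big(I_n+\ell(I-W)^{-1}U\big).
\end{aligned} \tag{5}
$$

It remains to identify this limit. Since $-J\dot Y_1-BY_1=DY_1$ and $Y_1(0)=Z_0$, formula (4) gives
$$
Y_1=SDY_1+Y_0 .
$$
Multiplying by $D$ yields $(I-W)^{-1}U=DY_1$. Evaluating at $T$ and multiplying by $M_0^{-1}L$ yields $I_n+\ell DY_1=M_0^{-1}M_1$. So the limit in (5) is $\det M_1/\det M_0$. This is the right side of (2), because
$$
\begin{pmatrix}L\\ Z_1^{\mathsf T}\end{pmatrix}\big(\gamma_\lambda(T)Z_0,\ Z_1\big)=\begin{pmatrix}M_\lambda&0\\ *&Z_1^{\mathsf T}Z_1\end{pmatrix}
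$$
and $Z_1^{\mathsf T}Z_1$ is invertible. ∎

## 4. Two complements

These are not needed for the Theorem. They show that the same proof covers the usual variants of the formula.

**Symmetric spectral cutoffs.** One may replace $P_N$ by the spectral projection of $A$ for $[-r,r]$ and let $r\to\infty$. With $N=\lfloor rT/\pi\rfloor$, the two projections differ only on basis vectors with $|k|\in\{N,N+1\}$. Since $\langle We_{jk},e_{jk}\rangle\to0$ as $|k|\to\infty$, the conclusion of Step 1 persists. The rest of the proof is unchanged.

**Coupled boundary conditions** (compare [2, 3]). Let $B,D$ be real symmetric. Let $\Lambda\subset\mathbb R^{2n}\times\mathbb R^{2n}$ be Lagrangian for $\tilde J=\operatorname{diag}(J,-J)$, with frame $\binom{X_0}{X_1}$. Let $A_\Lambda=-J\,d/dt$ with the boundary condition $(z(0),z(T))\in\Lambda$. If $\ker(A_\Lambda-B)=0$, then, with the symmetric spectral cutoffs of $A_\Lambda$,
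$$
\det\big(I-D(A_\Lambda-B)^{-1}\big)=\frac{\det(\gamma_1(T)X_0-X_1)}{\det(\gamma_0(T)X_0-X_1)}. \tag{6}
$$

To prove this, use the standard folding $z\mapsto(z(t),z(T-t))$, $0\le t\le T/2$. This unitary map turns $A_\Lambda$ into $-\tilde J\,d/dt$ with separated Lagrangian conditions, namely $\Lambda$ at $0$ and the diagonal at $T/2$. It turns $B$ into $\operatorname{diag}(B(t),B(T-t))$, and likewise $D$. As $\tilde J$ is orthogonally conjugate to the standard matrix $J$ of size $4n$, the Theorem applies.

The folded fundamental solution is $\operatorname{diag}\big(\gamma_\lambda(t),\gamma_\lambda(T-t)\gamma_\lambda(T)^{-1}\big)$. Since $\det\gamma_\lambda\equiv1$, the determinants on the right of (2) become
$$
\det\begin{pmatrix}\gamma_\lambda(T/2)X_0&I\\ \gamma_\lambda(T/2)\gamma_\lambda(T)^{-1}X_1&I\end{pmatrix}=\det(\gamma_\lambda(T)X_0-X_1).
$$
This proves (6). The choice $X_0=X_1=I$ gives the periodic Hill formula.

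## Appendix: the basis in the definition

Identify $\mathbb R^{2n}$ isometrically with $\mathbb C^n$ so that $J=i$ and $V_0=\mathbb R^n$. Then $V_1=Q\mathbb R^n$ for a unitary matrix $Q$, so $V_1$ is the fixed set of $z\mapsto QQ^{\mathsf T}\bar z$. The matrix $QQ^{\mathsf T}$ is symmetric and unitary, so its real and imaginary parts are commuting real symmetric matrices. It therefore has a real orthonormal eigenbasis $v_j$, with eigenvalues $e^{2i\theta_j}$, and the vectors $e^{i\theta_j}v_j$ span $V_1$.

Returning to real notation, we have $\sqrt T\,e_{jk}(t)=e^{(\theta_j+k\pi)tJ/T}v_j$. This function satisfies the boundary conditions and the eigenvalue equation. Finally, $e_{j0}$ and $(e_{jk}+e_{j,-k})/\sqrt2$, $k\ge1$, are the cosine basis of $L^2(0,T)$ multiplied by $f_j$. The functions $(e_{jk}-e_{j,-k})/\sqrt2$ are the sine basis multiplied by $Jf_j$. Hence (1) is an orthonormal basis of $H$.
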